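\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathrm{OPT}}

\title{On the $\frac{13}{9}$ bound for the stable marriage problem with one-sided ties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When women may have ties in their preference lists and men may not, it is NP-hard to find a largest stable matching. Huang and Kavitha gave a linear-time approximation algorithm for this problem, in which every man makes two proposals. Bauckholt, Pashkovich and Sanit\`a proved that its approximation factor is exactly $\frac{13}{9}$, using a five-stage charging scheme on augmenting paths.

We give a short, self-contained proof of their theorem. We count the accepted proposals in four ways, and the factor $\frac{13}{9}$ comes from adding the four inequalities. No augmenting paths, auxiliary digraph or charging scheme are needed.
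\end{abstract}

\section{Introduction}

An instance of the stable marriage problem consists of a bipartite graph $G=(A\cup B,E)$ on a set $A$ of men and a set $B$ of women, in which every person $v$ ranks the set $N(v)$ of his or her neighbors. An edge $(a,b)$ \emph{blocks} a matching if each of $a$ and $b$ is unmatched or strictly prefers the other to his or her partner. A matching is \emph{stable} if no edge blocks it. With strict rankings, a stable matching can be found by the algorithm of Gale and Shapley~\cite{GS}, and any two stable matchings are equally large~\cite{GSo}.

With ties, the size of a stable matching may vary, and maximizing it is NP-hard~\cite{MIIMM}. We consider \emph{one-sided ties}: the men rank strictly, and the women may be indifferent. Kir\'aly~\cite{Kiraly} obtained the factor $\frac32$ for this case by promoting men who have been rejected by their whole list. Iwama, Miyazaki and Yanagisawa~\cite{IMY} reached $\frac{25}{17}$ using linear programming, and Dean and Jalasutram~\cite{DJ} sharpened this to $\frac{19}{13}$. Huang and Kavitha~\cite{HK} designed a combinatorial algorithm and bounded its factor by $\frac{22}{15}$. Radnai~\cite{Radnai} lowered the bound to $\frac{41}{28}$ and found an instance with ratio $\frac{13}{9}$. Bauckholt, Pashkovich and Sanit\`a~\cite{BPS} then closed the gap by proving the upper bound $\frac{13}{9}$.

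On the negative side, no factor below $\frac{21}{19}$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{HIMY}.

\paragraph{Our results and techniques.}
We reprove the theorem of~\cite{BPS}, for the same algorithm and for all of its executions. The proof in~\cite{BPS}, the only earlier one we know of, compares the output $M$ with a largest stable matching $\opt$ through the augmenting paths in $M\oplus\opt$. It contracts edges to form an auxiliary digraph, defines three kinds of jumps, and uses them to move charge between paths in five stages.

Our proof uses only one fact about the size of $M$: it is at least half the number $m$ of proposals held at the end. We single out three classes of pairs in $\opt$: those whose man gave up, those whose woman never rejected her partner, and those whose woman rejected him exactly once. Four direct counts bound $m$ from below in terms of $|\opt|$ and the sizes of these classes. With weights $4,3,2,4$ the class sizes cancel, leaving $13m\ge 18|\opt|$. Thus the guarantee already holds for the half-integral matching that the algorithm builds before rounding.

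Several ingredients come from earlier work. Lemma~\ref{lem:women} is the usual monotonicity of deferred acceptance, which appears in~\cite{BPS} in the language of popular women. Lemma~\ref{lem:men}(b) is the observation of~\cite{BPS} on the less preferred neighbor of a basic man. Our high proposals are relatives of the critical arcs of~\cite{HK,BPS} and of the bad outputs of Chiang and Pashkovich~\cite{CP}, and Lemma~\ref{lem:high} corresponds to their lemmas on where such edges can end. Bounding $|M|$ by a count of proposals is also the starting point of~\cite{CP} and of Koenemann, Pashkovich and Tofigzade~\cite{KPT}. Those two papers treat other algorithms, for ties of bounded size, and go on to analyze augmenting paths. What is new here is the classification of the pairs of $\opt$ and the resulting count, which replaces the analysis of paths altogether.

\smallskip
\noindent{\bf Remark:} Lam and Plaxton~\cite{LP} achieve the better factor $1+1/e$ with a different algorithm, which solves a linear program. We do not use their result, and we do not improve the best known factor for the problem.

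\section{Algorithm by Huang and Kavitha}
\label{sec:algorithm}

We recall the algorithm of~\cite{HK} in the form analyzed in~\cite{BPS}. It runs a proposal phase and then selects a matching from the proposals that are held. We assume that $G$ has no isolated nodes. The symbols $>_v$, $\ge_v$ and $\simeq_v$ denote strict preference, weak preference and indifference of the person $v$.

\subsubsection*{How men propose.}
Every man owns two proposals. Each of them starts at the top of his list and moves down one place whenever it is rejected, returning to the top after the last woman. We say that $b$ \emph{rejects} $a$ each time she rejects one of his proposals.

A man starts with the status \emph{basic}. His status advances as soon as every woman on his list has rejected him in his current status. The first time he becomes \emph{$1$-promoted}, the second time he becomes \emph{$2$-promoted}, and the third time he \emph{gives up}. A man who has given up still counts as $2$-promoted, but makes no further offers. Offers are made one at a time, in any order, until every man who has not given up has both his proposals held.

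\subsubsection*{How women accept proposals.}
A woman holds up to two proposals. When a third arrives, she rejects a worst one of the three, in the following sense.

\begin{definition}
At any moment, the \emph{level} of a proposal from $a$ to $b$ is
\begin{itemize}
\item $0$ if $a$ is basic and $b$ has not yet rejected him,
\item $1$ if $a$ is basic and $b$ has already rejected him,
\item $2$ if $a$ is $1$-promoted,
\item $3$ if $a$ is $2$-promoted.
\end{itemize}
A woman compares proposals first by her ranking of their owners, and then by level, a higher level being better. Remaining ties are broken arbitrarily. The \emph{level of a rejection} is the level of the rejected proposal at the moment of this comparison.
\end{definition}

This is the rule of~\cite[Definition~1]{BPS}, with its cases written as numbers. Note that the level of a held proposal never decreases, and that only the first rejection of $a$ by $b$ can have level $0$. A man who gives up has been rejected at level $3$ by every woman on his list.

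\subsubsection*{What is the output matching.}
Let $G'$ be the bipartite multigraph on $A\cup B$ with one edge for each proposal held at the end, and let $m$ be its number of edges. All degrees in $G'$ are at most two. The output is any maximum matching $M$ of $G'$ that covers all nodes of degree two. (In~\cite{BPS} parallel edges are merged. The possible outputs are the same, because two parallel edges form a component, which every maximum matching covers.)

\subsubsection*{Useful properties and notations.}
Unless we say otherwise, statuses, levels of proposals and the word ``holds'' now refer to the end of the proposal phase. We record one property of the women and one of the men.

\begin{lemma}
\label{lem:women}
Suppose that $b$ rejected $c$ at level $\ell$. Then $b$ holds two proposals. For each of them, the owner $a$ satisfies $a\ge_b c$, and if $a\simeq_b c$ then the proposal has level at least $\ell$.
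\end{lemma}

\begin{proof}
The two proposals that $b$ keeps when she rejects $c$ satisfy the condition. They continue to do so while she holds them, since levels do not decrease. If a later arrival violates the condition, it is worse than both and is rejected. If it satisfies the condition, so do the two proposals she keeps.
\end{proof}

\begin{lemma}
\label{lem:men}
Let $a$ be a man.
\begin{itemize}
\item[(a)] Suppose that $b\in N(a)$ rejected $a$ exactly $r\le1$ times. Then $a$ is not $2$-promoted, and at least $2-r$ of his proposals are held by women $b'\ge_a b$. If $r=0$, then $a$ is basic.
\item[(b)] If $a$ is basic, then one of his proposals is held and has level $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each promotion requires a new rejection by $b$, which gives the claims on his status. In particular $a$ has not given up, so both his proposals are held. At least $2-r$ of them were never rejected by $b$, and these have not moved past her on his list.

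(b) Both proposals are held, and neither has returned to the top of the list, or $a$ would have been promoted. So each was rejected only by women above its present holder. Hence the lower of the two holders, who may coincide, never rejected $a$.
\end{proof}

The basic guarantees of the algorithm are known. We include their short proof in the Appendix.

\begin{lemma}[\cite{HK}]
\label{lem:output}
The proposal phase ends after at most $6|E|$ rejections. A matching $M$ as above exists and can be found in linear time. Every such $M$ is stable in $G$ and satisfies $2|M|\ge m$.
\end{lemma}

\section{Tight Analysis}
\label{sec:analysis}

Fix a largest stable matching $\opt$, and write $\opt(v)$ for the partner of a person $v$ matched by it. Define
\begin{align*}
X&:=\{(a,b)\in\opt : a \text{ gave up}\},\\
Y&:=\{(a,b)\in\opt : b \text{ never rejected } a\},\\
Z&:=\{(a,b)\in\opt : b \text{ rejected } a \text{ exactly once}\}.
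\end{align*}
We speak of the men and women \emph{of} $X$, $Y$ and $Z$, meaning those who occur in these pairs.

\subsection*{High proposals}

\begin{definition}
A proposal of $a$ held by $b$ is \emph{high} if $a$ is matched by $\opt$, $a$ is not $2$-promoted, and $b\ge_a\opt(a)$.
\end{definition}

By Lemma~\ref{lem:men}(a), every man of $Y$ is basic and has two high proposals, and every man of $Z$ has at least one high proposal. The next lemma restricts who can hold them. It is the only step of the upper bound that uses the stability of $\opt$.

\begin{lemma}
\label{lem:high}
No woman of $X$ holds a high proposal. Every high proposal of level $0$ is held by a woman of $Y\cup Z$.
\end{lemma}

\begin{proof}
Let $b$ hold a high proposal of $a$, and let $\ell\le2$ be its level. We claim that $b$ has a partner $c$ in $\opt$ with $c\ge_b a$. If $b=\opt(a)$, take $c=a$. Otherwise $b>_a\opt(a)$, since men rank strictly, and the claim holds because $(a,b)$ does not block $\opt$.

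By Lemma~\ref{lem:women}, every rejection of $c$ by $b$ therefore had level at most $\ell$. None had level $3$, so $c$ did not give up and $(c,b)\notin X$. If $\ell=0$, there was at most one such rejection, so $(c,b)\in Y\cup Z$.
\end{proof}

\section{Counting the proposals}
\label{sec:counting}

\begin{lemma}
\label{lem:count}
With $n:=|\opt|$, we have
\begin{align}
m&\ge 2n-2|X|,\label{eq:1}\\
m&\ge 2n-2|Y|,\label{eq:2}\\
m&\ge 2n-|Y|-2|Z|,\label{eq:3}\\
m&\ge 2|X|+2|Y|+|Z|.\label{eq:4}
\end{align}
\end{lemma}

\begin{proof}
The $n-|X|$ men of $\opt\setminus X$ have not given up, so both proposals of each are held. This is~\eqref{eq:1}.

The $n-|Y|$ women of $\opt\setminus Y$ have all made a rejection, so each holds two proposals by Lemma~\ref{lem:women}. This is~\eqref{eq:2}.

For~\eqref{eq:3}, we add to the last count the proposals held by the women of $Y$. By Lemma~\ref{lem:men}(b), each man of $Y$ has a high proposal of level $0$. By Lemma~\ref{lem:high}, these $|Y|$ proposals are held by women of $Y\cup Z$. The women of $Z$ hold at most $2|Z|$ of them, so the women of $Y$ hold at least $|Y|-2|Z|$. Hence $m\ge 2(n-|Y|)+|Y|-2|Z|$.

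For~\eqref{eq:4}, the men of $Y\cup Z$ own at least $2|Y|+|Z|$ high proposals. The women of $X$ hold $2|X|$ proposals by Lemma~\ref{lem:women}, and none of these is high by Lemma~\ref{lem:high}.
\end{proof}

\begin{theorem}[\cite{BPS}]
\label{thm:main}
Every execution of the algorithm of Section~\ref{sec:algorithm} outputs a stable matching $M$ with $|\opt|\le\frac{13}{9}|M|$.
\end{theorem}

\begin{proof}
Multiply \eqref{eq:1}, \eqref{eq:2}, \eqref{eq:3}, \eqref{eq:4} by $4,3,2,4$ respectively, and add:
\[
13m\;\ge\;18n+(-8+8)|X|+(-6-2+8)|Y|+(-4+4)|Z|\;=\;18n .
\]
By Lemma~\ref{lem:output}, $M$ is stable and $|M|\ge\frac m2\ge\frac{9}{13}n$.
\end{proof}

We finish with the matching lower bound. The instance is Radnai's~\cite{Radnai}, as reproduced in~\cite{BPS}, with the people renamed.

\begin{theorem}[\cite{Radnai}]
\label{thm:tight}
There are an instance and an execution of the algorithm with $|\opt|=13$ and $|M|=9$.
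\end{theorem}

\begin{proof}
The men are $a_1,\dots,a_6$, $c_1,c_2,c_3$ and $d_1,\dots,d_4$. The women are $e_1,\dots,e_6$, $f_1,f_2,f_3$ and $g_1,\dots,g_4$. The men's lists, best first, are
\[
\begin{array}{lll}
a_1: f_1,e_5,e_1 \qquad & a_3: f_2,e_6,e_3 \qquad & a_5: f_3,e_5,g_4\\
a_2: f_1,e_5,e_2 & a_4: f_2,e_6,e_4 & a_6: f_3,e_6,g_4\\[3pt]
c_j: f_j,g_j & d_k: g_k & (1\le j\le3,\ 1\le k\le4).
\end{array}
\]
Each $g_k$ ranks $d_k$ strictly last. Apart from this, every woman is indifferent among her neighbors.

The pairs $(a_i,e_i)$, $(c_j,f_j)$ and $(d_k,g_k)$ form a perfect matching. Only a woman $g_k$ prefers anyone to her partner, and each of her other neighbors has a partner he prefers to her. So this matching is stable, and $|\opt|=13$.

The following execution is valid.
\begin{itemize}
\item For $j=1,2,3$, the woman $f_j$ accepts both proposals of $a_{2j-1}$. The first proposal of $a_{2j}$ ties with them at level $0$, and she rejects it. His second has level $1$, so she rejects one proposal of $a_{2j-1}$. She now holds two proposals of level $1$.
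\item The rejected proposals of $a_1,a_2$ are accepted by $e_5$, and those of $a_3,a_4$ by $e_6$. All four have level $0$.
\item For $i=5,6$, the rejected proposal of $a_i$ reaches $e_i$ with level $0$. She rejects it, and $g_4$ accepts it.
\item For $j=1,2,3$, the proposals of $c_j$ reach $f_j$ with levels $0$ and $1$. She rejects both, and $g_j$ accepts both.
\item Each $g_k$ now holds two proposals from men she prefers to $d_k$. She rejects $d_k$ until he gives up.
\end{itemize}
At the end, $m=18$ proposals are held by nine women, so $|M|=9$.
\end{proof}

In this execution $|X|=|Y|=4$ and $|Z|=2$, and all four inequalities of Lemma~\ref{lem:count} hold with equality.

\section{Appendix}

\subsection*{Proof from Section~\ref{sec:algorithm}}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
Any $|N(a)|$ consecutive rejections of one proposal of $a$ involve every woman on his list, so his status advances during them unless he has already given up. After $3|N(a)|$ rejections of this proposal he has thus given up, and it is not offered again. Summing over all proposals gives at most $6|E|$ rejections.

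The components of $G'$ are paths and even cycles, where two parallel edges count as a cycle. Take every second edge of each component, starting with the first edge in the case of a path. The result is a maximum matching of $G'$. It contains at least half of the edges, and it can miss only the last node of a path. So $M$ exists and can be found in linear time, and every valid output satisfies $2|M|\ge m$.

Finally, let $(a,b)\in E$. If $b$ ever rejected $a$, then by Lemma~\ref{lem:women} she holds two proposals from men she weakly prefers to $a$, and $M$ matches her to one of these men. If she never rejected him, then by Lemma~\ref{lem:men}(a) both his proposals are held by women he weakly prefers to $b$, and $M$ matches him to one of these women. In neither case does $(a,b)$ block $M$.
\end{proof}

\end{document}
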